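\documentclass{amsart}
\usepackage{mathtools,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[The mean-field limit of ferrofluid labyrinths]{The porous medium equation as the mean-field limit\\ of Mullins-Sekerka with dipolar repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Otto proposed in 1998 that the volume fraction of a strongly magnetized ferrofluid in a Hele-Shaw cell solves $\partial_t s=\Delta s^2$. He derived this law from an implicit time discretization, removing the time step last. We prove it, in a periodic cell, for the free boundary problem itself. Finely mixed solutions follow the porous medium equation at an optimal rate, through all topological changes, and their pattern keeps the optimal length scale. For an arbitrary drop, arbitrarily weak noise in the initial conditions selects Otto's solution for all times. The proof combines a modulated energy with an endpoint estimate for the pressure.

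\medskip
\noindent\textbf{Math.\ Subject Classification}: 35B27, 35B36, 35R35, 49Q22, 76D27, 76S05
\end{abstract}

\maketitle

\section{Introduction}

A drop of ferrofluid which is squeezed between two plates and magnetized across the gap grows fingers, and these branch until they form a labyrinth. The standard model is the one-phase Mullins-Sekerka equation with non-local repulsion, \eqref{eq:MS1}--\eqref{eq:MS2} below. It contains two parameters: the width $\eps$ of the gap, and the surface tension $\sigma$ measured against the magnetic energy. For a large and strongly magnetized drop one has $\sigma\ll\eps\ll1$, and the pattern depends sensitively on the initial shape \cite{LGJ,Otto}. Otto \cite{Otto} proposed that the local volume fraction $s$ of the fluid is nevertheless predictable, and that generically
\begin{equation}\label{eq:PME}
\partial_ts=\Delta s^2 .
\end{equation}

His derivation rests on a selection principle. One replaces the flow by its minimizing movements scheme, passes to the limit of large magnetization at a fixed time step $h$, and only then lets $h\to0$. This order of limits matters. A minimization step can create microstructure anywhere, whereas the true flow can only move its boundary. A flat strip of fluid, for example, is a stationary solution for all $\sigma$ and $\eps$, and does not spread as \eqref{eq:PME} predicts. The opposite order of limits begins with the work of Chambolle and Laux \cite{CL}, who let $h\to0$ at fixed $\sigma$ and $\eps$ and obtained global weak solutions. To our knowledge, it has remained open whether these solutions, or even smooth ones, obey the mean-field law.

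\medskip

In this paper we show that they do as soon as fluid and air are finely mixed at the initial time. Theorem~\ref{thm} bounds the distance to a regular solution of \eqref{eq:PME}, which may have a free boundary, linearly in terms of the initial distance. The constant does not depend on $\sigma$, $\eps$, or $h$. Nothing is assumed about the geometry or the topology of the pattern, and the convergence of the energies as $h\to0$ is not needed. We draw two consequences. First, for optimally prepared data the perimeter stays comparable to $(\sigma\eps)^{-1/2}$, so that the labyrinth neither coarsens nor refines. Second, every drop follows \eqref{eq:PME} for all times once it is perturbed by a small amount of noise. This gives a precise meaning to Otto's generic behavior.

\medskip

The main obstacle is the pressure $p$. It has no sign, since the fluid can sustain tension; this is what holds the strip together. Its boundary values are curvatures on which we have no control, and the fluid domain satisfies no uniform Poincar\'e inequality. We only use that $p$ vanishes in the air. By the balance of forces, $p$ is the sum of a fairly regular function and a singular integral of the microscopic stress, which is merely a measure of small mass. In the air the two terms cancel. An endpoint Calder\'on-Zygmund argument turns this cancellation into the estimate we need, without logarithmic loss.

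\medskip

Let us mention the closest related work. Besides \cite{Otto,CL}, weak solutions were constructed for the two-phase Mullins-Sekerka problem by Luckhaus and Sturzenhecker \cite{LS} and by R\"oger \cite{Roeger}. Mean-field limits for that problem go back to Niethammer \cite{Niethammer} and concern dilute collections of balls. Equation \eqref{eq:PME} has been derived from repulsive particles and from non-local transport equations by Oelschl\"ager \cite{Oel}, Lions and Mas-Gallic \cite{LMG}, and Burger and Esposito \cite{BE}; see \cite{CEFS,McS} for recent related results. These models have neither an interface nor an incompressibility constraint. We borrow the modulated energy, and the use of a stress tensor for its quadratic part, from the work of Duerinckx \cite{Due} and Serfaty \cite{Serfaty} on Riesz flows. The reduction to a lower bound for the slope follows Sandier and Serfaty \cite{SS}, and our treatment of the time step follows \cite{AGS,CL}. Weak-type estimates for singular integrals of a surface stress appear in Allard's work \cite{Allard}. The relation between pressure and air is analogous to the one in congested motion \cite{MRS}, where, however, the pressure is non-negative.

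\medskip

The results are stated in \S\ref{sec:result}. In \S\ref{sec:balance} we derive the balance of forces. The theorem and its corollaries are proved in \S\ref{sec:convergence}, up to the inequality for the pressure, to which \S\ref{sec:pressure} is devoted.

\section{Statement of the main result}\label{sec:result}

We work on $\T^d=\R^d/\mathbb Z^d$, $d\ge2$, with parameters $\sigma,\eps\in(0,1]$. Let $k$ be the average of the Poisson kernels of $\R^d$ over the heights in $(0,1)$, so that
\[
\hat k(\omega)=\int_0^1e^{-z|\omega|}\,dz=\frac{1-e^{-|\omega|}}{|\omega|}.
\]
For $d=2$ this is the dipolar kernel $k(x)=\frac1{2\pi}\big(|x|^{-1}-(1+|x|^2)^{-1/2}\big)$ of \cite{Otto}. Put $k_\eps=\eps^{-d}k(\cdot/\eps)$. For periodic functions we write $Kf=k_\eps*f$, $\langle f,g\rangle=\int_{\T^d}fg$, and $\|f\|_K^2=\langle f,Kf\rangle$. The fluid region $E(t)$ evolves by
\begin{align}
\uu&=-\nabla(p+2K\chi_{E(t)}),& \Div\uu&=0&&\text{in }E(t),\label{eq:MS1}\\
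V&=\uu\cdot\nu,& p&=\sigma H&&\text{on }\partial E(t),\label{eq:MS2}
\end{align}
where $V$, $\nu$, and $H$ are the normal velocity, the outer normal, and the mean curvature. Smooth solutions satisfy $\frac d{dt}\E(E(t))=-\int_{E(t)}|\uu|^2$ for the energy
\[
\E(E):=\sigma P(E)+\|\chi_E\|_K^2 ,
\]
where $P$ is the perimeter. Given a set $E_0$ of finite perimeter and $h\in(0,1]$, Otto's scheme chooses
\begin{equation}\label{eq:mm}
E_n\in\operatorname*{arg\,min}_{|E|=|E_0|}\Big\{\frac1{2h}W_2^2(\chi_E,\chi_{E_{n-1}})+\E(E)\Big\}.
\end{equation}
Let $x\mapsto x-h\uu_n(x)$ be the optimal transport map from $E_n$ to $E_{n-1}$, written with the shortest displacement, and let $\uu_0=0$. By a \emph{solution} $(E,\uu)$ starting from $E_0$ we mean any of the following.
\begin{enumerate}[(a)]
\item A \emph{discrete solution} $(E_h,\uu_h)(t)=(E_{[t/h]},\uu_{[t/h]})$.
\item A \emph{flat flow}: a limit of discrete solutions along a sequence $h\downarrow0$, in the sense that $\chi_{E_h(t)}\to\chi_{E(t)}$ in $L^1$ for every $t$ and $\chi_{E_h}\uu_h\rightharpoonup\chi_E\uu$ in $L^2$. These are the weak solutions of \cite{CL}, whose compactness argument also applies on the torus.
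\item A \emph{classical solution} of \eqref{eq:MS1}--\eqref{eq:MS2}, considered for as long as it exists.
\end{enumerate}
In cases (b) and (c) we put $h=0$ in all estimates.

We compare these with solutions of \eqref{eq:PME} of the form $s=\frac12q_+$, with velocity $\vv=-\nabla q$. Our standing assumption is
\begin{equation}\label{eq:q}
q\in C^\infty(\T^d\times[0,T]),\qquad q<2,\qquad \big|\partial_tq-|\nabla q|^2-q_+\Delta q\big|\le Lq_-
\end{equation}
for some $L<\infty$. Then $0\le s<1$ and $\partial_ts=\Div(s\nabla q)=\Delta s^2$. We set
\[
\delta:=\eps\quad\text{if $q>0$ everywhere},\qquad\delta:=\sqrt\eps\quad\text{otherwise},
\]
and define the modulated energy
\[
\M(E,t):=\sigma P(E)+\|\chi_E-s(t)\|_K^2+\int_Eq_-(t)\,dx .
\]

\begin{theorem}\label{thm}
Let $q$ satisfy \eqref{eq:q}. There is a constant $C=C(d,T,q)$ such that for all $\sigma,\eps\in(0,1]$, every set $E_0$ of finite perimeter, and every solution $(E,\uu)$ starting from $E_0$,
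\begin{equation}\label{eq:main}
\sup_{0\le t\le T}\M(E(t),t)+\int_0^T\!\!\int_{E(t)}|\uu-\vv|^2\,dx\,dt\le C\big(\M(E_0,0)+\delta^2+h\big).
\end{equation}
\end{theorem}

Initial conditions with small modulated energy are abundant. Given $s_0\colon\T^d\to[0,1]$ and $\lambda\in\{1,\frac12,\frac13,\dots\}$, cut $\T^d$ into cubes of side $\lambda$. Fill the cubes independently, each with probability equal to the mean of $s_0$ over it. We call the resulting set the \emph{random set of density $s_0$ and grain $\lambda$}. For $s_0=s(0)$ and $\lambda\le\eps$ we will see that
\begin{equation}\label{eq:random}
\mathbb E\,\M(E_0,0)\le C\Big(\frac\sigma\lambda+\frac\lambda\eps\Big).
\end{equation}
The best choice $\lambda\sim\sqrt{\sigma\eps}$ gives $\sqrt{\sigma/\eps}$. The flow propagates this rate, and no set does better.

\begin{corollary}[Optimal rate and pattern scale]\label{cor:scale}
Let $q$ satisfy \eqref{eq:q} with $s\not\equiv0$, and let $B<\infty$. There is $c=c(d,T,q,B)>0$ such that the following holds if $\eps\le c$ and $\sigma/\eps\le c$. Every set $E$ satisfies $\M(E,t)\ge c\sqrt{\sigma/\eps}$. If $\M(E_0,0)+\delta^2+h\le B\sqrt{\sigma/\eps}$, then every solution starting from $E_0$ satisfies
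\[
\M(E(t),t)\le\frac1c\sqrt{\frac\sigma\eps}\qquad\text{and}\qquad\frac c{\sqrt{\sigma\eps}}\le P(E(t))\le\frac1{c\sqrt{\sigma\eps}}\qquad\text{for all }t\in[0,T].
\]
\end{corollary}

The second consequence needs no regularity of the solution of \eqref{eq:PME}. Below, $\rho_\eta$ is a standard mollifier supported in the ball of radius $\eta$.

\begin{corollary}[Noise selects Otto's solution]\label{cor:drop}
Let $\Omega\subset\T^d$ be measurable and let $\bar s$ be the bounded weak solution of \eqref{eq:PME} with $\bar s(0)=\chi_\Omega$. Let $E_0$ be the random set of grain $\lambda$ and density
\[
s_0^\eta:=\eta+(1-2\eta)\,\rho_\eta*\chi_\Omega .
\]
For every $\theta>0$ and every sufficiently small $\eta>0$ there is $\gamma>0$ with the following property. If $\eps$, $h$, $\sigma/\lambda$, and $\lambda/\eps$ are at most $\gamma$, then with probability at least $1-\theta$ we have $|E_0\triangle\Omega|\le\theta$, and every solution starting from $E_0$ satisfies
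\[
\sup_{t\ge0}\|k_\eps*\chi_{E(t)}-\bar s(t)\|_{L^2}\le\theta .
\]
\end{corollary}

\begin{remark}
Assumption \eqref{eq:q} holds for every $T$ if $s(0)$ is smooth and $0<s(0)<1$, because \eqref{eq:PME} is then uniformly parabolic. It also holds if $s<1$ is smooth up to a smooth free boundary on which $\nabla s\neq0$. In that case any smooth extension $q$ of $2s$ which is negative outside the support will do. Barenblatt solutions are examples; see \cite{DH} for the regularity theory of such fronts.
\end{remark}

\begin{remark}
The noise in Corollary~\ref{cor:drop} cannot be omitted. The strip $\Omega=\{0<x_1<\frac12\}$ with $\uu=0$ and $p=1-2K\chi_\Omega$ is a classical solution for all $\sigma$ and $\eps$. By a diagonal argument one can let $\eta\to0$ together with the other parameters, provided it does so slowly. We do not know whether a generic perturbation of $\partial\Omega$ alone would suffice.
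\end{remark}

We write $A\lesssim B$ if $A\le CB$ with $C=C(d,T,q)$, and use $O(\cdot)$ in the same sense. On the torus, $|x-y|$ is the geodesic distance.

\section{Balance of forces}\label{sec:balance}

The function $\hat k$ is $\frac12$-Lipschitz and satisfies $\frac1{1+|\omega|}\le\hat k(\omega)\le\min\{1,\frac2{1+|\omega|}\}$. Hence the norm dual to $\|\cdot\|_K$ is equivalent to
\begin{equation}\label{eq:star}
\|Z\|_*^2:=\sum_{\omega\in2\pi\mathbb Z^d}(1+\eps|\omega|)|\hat Z(\omega)|^2\sim\int Z^2\,dx+\eps\iint\frac{|Z(x)-Z(y)|^2}{|x-y|^{d+1}}\,dx\,dy,
\end{equation}
and Parseval's identity gives
\begin{equation}\label{eq:norms}
\begin{gathered}
|\langle f,Z\rangle|\le\|f\|_K\|Z\|_*,\qquad\|Kf\|_{L^2}\le\|f\|_K,\\
\|Kf\|_*+\|f\|_{H^{-1/2}}\lesssim\|f\|_K,\qquad\|(K-1)f\|_*\lesssim\eps\|\nabla f\|_{L^2}.
\end{gathered}
\end{equation}
Multiplication by a Lipschitz function is bounded on $H^{\pm1/2}$, and for $\|\cdot\|_*$ uniformly in $\eps$. Note also that $K$ maps $L^2$ to $H^1$, and that $\int|y|^{1/2}k_\eps(y)\,dy\lesssim\sqrt\eps$.

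The magnetic force is the divergence of the Maxwell stress.

\begin{lemma}\label{lem:maxwell}
For $f\in L^2(\T^d)$ there is a matrix field $S[f]$ such that $2f\nabla Kf=\Div S[f]$ and $\|S[f]\|_{L^1}\lesssim\|f\|_K^2$.
\end{lemma}

\begin{proof}
Let $f$ be a trigonometric polynomial. Define $\Psi$ on $\T^d\times\R$ by
\[
\hat\Psi(\omega,z)=\hat f(\omega)\,\frac{e^{-|\omega||z|}-e^{-|\omega||z-\eps|}}{2|\omega|},
\]
understood as a limit for $\omega=0$. Then $-\Delta_{x,z}\Psi=f\delta_{z=0}-f\delta_{z=\eps}$ and $\Psi(\cdot,0)-\Psi(\cdot,\eps)=\eps Kf$. Testing with $\Psi$ gives $\iint|\nabla_{x,z}\Psi|^2=\eps\|f\|_K^2$. Testing with $\xi(x)\cdot\nabla_x\Psi$ gives
\[
\eps\int f\,\xi\cdot\nabla Kf\,dx=\iint\Big(\nabla_x\Psi\cdot D\xi\,\nabla_x\Psi-\tfrac12|\nabla_{x,z}\Psi|^2\Div\xi\Big)dx\,dz .
\]
Thus $S[f]:=\eps^{-1}\int(|\nabla_{x,z}\Psi|^2\,\mathrm{Id}-2\nabla_x\Psi\otimes\nabla_x\Psi)\,dz$ has the stated properties. It depends continuously on $f\in L^2$, and the general case follows by density.
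\end{proof}

For a set $E$ of finite perimeter let $\mathsf T_E:=(\mathrm{Id}-\nu\otimes\nu)|\nabla\chi_E|$. We call a pair $(E,\uu)$ with $\uu\in L^2(E;\R^d)$ \emph{balanced} if there is $p\in L^1(\T^d)$ such that
\begin{equation}\label{eq:balance}
\chi_E\uu=-\nabla p+\sigma\Div\mathsf T_E-2\chi_E\nabla K\chi_E\quad\text{in }\mathcal D'(\T^d),\qquad p=0\ \text{ a.e.\ in }E^c .
\end{equation}
A classical solution is balanced at each time, with its pressure extended by zero. For the scheme, \eqref{eq:balance} is tested in \cite{CL} with divergence-free fields, which do not see $p$. We need the full statement.

\begin{lemma}\label{lem:EL}
Let $\tau>0$ and let $E$ minimize $\frac1{2\tau}W_2^2(\chi_E,\chi_{E'})+\E(E)$ among sets of volume $|E'|$. Let $x\mapsto x-\tau\uu(x)$ be the optimal map from $E$ to $E'$. Then $(E,\uu)$ is balanced.
\end{lemma}

\begin{proof}
If $|E|\in\{0,1\}$, take $p=0$. Otherwise some care is needed, because Kantorovich potentials need not be unique. For $\phi\in C(\T^d)$ put $\phi^c(y)=\min_x\big(\frac{|x-y|^2}{2\tau}-\phi(x)\big)$. If $|F|=|E'|$, then
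\[
\int_F\phi+\int_{E'}\phi^c\le\frac1{2\tau}W_2^2(\chi_F,\chi_{E'}).
\]
Let $\mathcal K(F)$ be the set of all $\phi$ with mean zero and Lipschitz constant at most $\sqrt d/\tau$ for which equality holds. It is non-empty by Kantorovich duality \cite{Villani}, compact in $C(\T^d)$, and convex since the left-hand side is concave in $\phi$. If $\phi\in\mathcal K(E)$ and $y=x-\tau\uu(x)$, then for a.e.\ $x\in E$ the function $\frac{|\cdot-y|^2}{2\tau}-\phi$ is minimal at $x$. Hence $\uu=\nabla\phi$ a.e.\ in $E$.

Let $X$ be the space of smooth fields $\xi$ with $\int\xi\cdot\nu\,|\nabla\chi_E|=0$. For $\xi\in X$ there is a smooth family of diffeomorphisms with initial velocity $\xi$ whose images $E_a$ of $E$ have the same volume as $E$ \cite[proof of Theorem 17.20]{Maggi}. As $a\downarrow0$, the quotients $(\chi_{E_a}-\chi_E)/a$ are bounded in $L^1$ and converge to $\xi\cdot\nu|\nabla\chi_E|$ as measures. Choose $\phi_a\in\mathcal K(E_a)$. By minimality,
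\[
0\le\sigma\big(P(E_a)-P(E)\big)+\int\big(K\chi_{E_a}+K\chi_E+\phi_a\big)(\chi_{E_a}-\chi_E)\,dx .
\]
We have $K\chi_{E_a}\to K\chi_E$ uniformly, and along a subsequence $\phi_a\to\phi\in\mathcal K(E)$ uniformly. Dividing by $a$, we find for each $\xi\in X$ some $\phi\in\mathcal K(E)$ with
\[
\mathcal L(\phi,\xi):=\sigma\int D\xi:\mathsf T_E+\int(2K\chi_E+\phi)\,\xi\cdot\nu\,|\nabla\chi_E|\ge0 .
\]
For a finite-dimensional subspace $X'\subset X$, the functionals $\mathcal L(\phi,\cdot)|_{X'}$ with $\phi\in\mathcal K(E)$ form a compact convex set. By the last inequality, this set cannot be strictly separated from $0$, so it contains $0$. By compactness of $\mathcal K(E)$, a single $\phi$ satisfies $\mathcal L(\phi,\cdot)=0$ on all of $X$. Therefore $\mathcal L(\phi,\xi)=c\int\xi\cdot\nu|\nabla\chi_E|$ for some $c\in\R$ and all smooth $\xi$. The Gauss-Green formula, applied to the continuous $H^1$ function $2K\chi_E+\phi-c$, now yields \eqref{eq:balance} with $p=(c-\phi-2K\chi_E)\chi_E$.
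\end{proof}

\section{Convergence}\label{sec:convergence}

\begin{proof}[Proof of Theorem \ref{thm}]\hfill

\noindent\emph{Step 1: A lower bound for the slope.}
For a set $E$ and a time $t$ we abbreviate $\chi=\chi_E$, $f=\chi-s$, and $F=Kf$. We use the following variant of $\M$, in which $\chi$ is tested against the smooth function $q$:
\[
\cR(E,t):=\E(E)-\int_Eq+\int(2s^2-sKs).
\]
Since $q=2s-q_-$, expanding the square gives $\cR=\M+2\langle f,(K-1)s\rangle$. By \eqref{eq:norms},
\begin{equation}\label{eq:RM}
|\cR-\M|\le\tfrac12\M+C\eps^2 .
\end{equation}
The function $\partial_ts=\Delta s^2=\nabla s\cdot\nabla q+s\Delta q$ is bounded. Thus $\cR(E,\cdot)$ is uniformly Lipschitz, and
\begin{equation}\label{eq:Lambda}
\begin{gathered}
\partial_t\cR(E,t)=\Lambda(E,t)-\frac12\int_E|\vv|^2,\\
\text{where}\quad\Lambda(E,t):=\int_E\Big(\frac12|\vv|^2-\partial_tq\Big)+\int(4s-2Ks)\Delta s^2 .
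\end{gathered}
\end{equation}
We claim that every balanced pair $(E,\uu)$ satisfies, for every $t\in[0,T]$,
\begin{equation}\label{eq:slope}
\Lambda(E,t)\le\frac12\int_E|\uu|^2+C\big(\M(E,t)+\delta^2\big).
\end{equation}
This is proved in Steps 2 and 3. Since $|\Lambda|\lesssim1$, we may assume there that $\M=\M(E,t)$ is smaller than any given constant. We put $D:=\int_E|\uu-\vv|^2$.

\smallskip
\noindent\emph{Step 2: Decomposition of the pressure.}
We write $2\chi\nabla K\chi=2\chi\nabla Ks+2s\nabla F+2f\nabla F$ and apply Lemma~\ref{lem:maxwell} to the last term. This gives
\begin{gather*}
2\chi\nabla K\chi=\nabla(s^2+2sF)+\Div S[f]+\mathbf r,\\
\text{where}\quad\mathbf r:=2(f-F)\nabla s+2\chi(K-1)\nabla s .
\end{gather*}
As $s\vv=-\nabla s^2$, the balance \eqref{eq:balance} becomes $\nabla(p+2sF)=\Div\Sigma+\mathbf b$ with
\[
\Sigma:=\sigma\mathsf T_E-S[f],\qquad\mathbf b:=-\chi\uu-\nabla s^2-\mathbf r=-\chi(\uu-\vv)-f\vv-\mathbf r .
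\]
Let $\A:=\Delta^{-1}\Div\Div$, where $\Delta^{-1}$ takes values in distributions of mean zero. Then
\begin{equation}\label{eq:split}
p=\A\Sigma+Z+\mathrm{const},\qquad Z:=\Delta^{-1}\Div\mathbf b-2sF,\qquad|\Sigma|(\T^d)\lesssim\M .
\end{equation}
We claim that
\begin{equation}\label{eq:Z}
\|Z\|_*\lesssim\sqrt D+\sqrt\M+\delta .
\end{equation}
The operator $\Delta^{-1}\Div$ maps $H^{-1/2}$ to $H^{1/2}$. By \eqref{eq:norms}, the contributions of $\chi(\uu-\vv)$, $f\vv$, and $sF$ are therefore $O(\sqrt D+\sqrt\M)$. It remains to treat $\mathbf r$. If $q>0$, then $s$ is smooth and $\|\mathbf r\|_{H^{-1/2}}\lesssim\sqrt\M+\eps$, again by \eqref{eq:norms}.

In general $s$ is Lipschitz and semiconvex, so $\mathbf a:=\nabla s$ is bounded in $L^\infty\cap BV$. Hence $\|\mathbf a(\cdot+y)-\mathbf a\|_{L^2}\lesssim|y|^{1/2}$, and for $\xi\in H^1$ also $\|(\mathbf a\cdot\xi)(\cdot+y)-\mathbf a\cdot\xi\|_{L^1}\lesssim|y|^{1/2}\|\xi\|_{H^1}$. Integrating against $k_\eps(y)$ and using $|f|\le1$, we get
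\[
\Big|\int\mathbf r\cdot\xi\Big|\le2\|(K-1)(\mathbf a\cdot\xi)\|_{L^1}+2\|(K-1)\mathbf a\|_{L^2}\|\xi\|_{L^2}\lesssim\sqrt\eps\,\|\xi\|_{H^1}.
\]
Since $|\mathbf r|\lesssim1$, it follows that $\|\Delta^{-1}\Div\mathbf r\|_*^2\lesssim\|\mathbf r\|_{H^{-1}}^2+\eps\|\mathbf r\|_{L^2}^2\lesssim\eps$. This proves \eqref{eq:Z}.

Now we use that $p$ vanishes in $E^c$. Lemma~\ref{lem:pressure} in \S\ref{sec:pressure}, applied to \eqref{eq:split}, gives together with \eqref{eq:Z}
\begin{equation}\label{eq:key}
\Big|\int Z\Delta q\Big|\le C\big(\M+\sqrt\M\,\|Z\|_*\big)\le\frac D2+C(\M+\delta^2).
\end{equation}

\smallskip
\noindent\emph{Step 3: Proof of \eqref{eq:slope}.}
By \eqref{eq:q} we have $\int_E\partial_tq=\int_E(|\vv|^2+2s\Delta q)+O(\M)$. Two integrations by parts give $2\int s\Delta s^2=\int s^2\Delta q$. Using also $\frac12|\uu|^2=\frac12|\uu-\vv|^2+\uu\cdot\vv-\frac12|\vv|^2$, we obtain
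\[
\Lambda-\frac12\int_E|\uu|^2=-\frac D2-\int_E\uu\cdot\vv-\int(s^2+2sf)\Delta q-2\langle(K-1)s,\Delta s^2\rangle+O(\M).
\]
On the other hand, the definitions of $Z$ and $\mathbf r$ give
\begin{align*}
\int Z\Delta q&=-\int_E\uu\cdot\vv-\int(s^2+2sF)\Delta q+\int\mathbf r\cdot\nabla q,\\
\int\mathbf r\cdot\nabla q&=2\int(f-F)\nabla s\cdot\nabla q+2\int f\,\nabla q\cdot(K-1)\nabla s-2\langle(K-1)s,\Delta s^2\rangle .
\end{align*}
Combining the three identities yields
\begin{equation}\label{eq:identity}
\Lambda-\frac12\int_E|\uu|^2=-\frac D2+\int Z\Delta q+2\langle f,g\rangle+O(\M),
\end{equation}
where
\[
g:=(K-1)\Delta s^2-\nabla q\cdot(K-1)\nabla s=(K-1)(s\Delta q)+\big[K(\nabla q\cdot\nabla s)-\nabla q\cdot K\nabla s\big].
\]
If $q>0$, the first expression for $g$ and \eqref{eq:norms} give $\|g\|_*\lesssim\eps$, so $|\langle f,g\rangle|\lesssim\M+\eps^2$. In general we use the second expression. Its first term is $O(\eps)$ in $L^2$. The Fourier coefficients of the bracket are
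\[
\sum_{\omega'}\big(\hat k(\eps\omega)-\hat k(\eps\omega')\big)\,\widehat{\nabla q}(\omega-\omega')\cdot\widehat{\nabla s}(\omega').
\]
Since $\hat k$ is Lipschitz, Young's inequality bounds the $L^2$ norm of the bracket by $\eps\|\nabla s\|_{L^2}\sum_\omega|\omega||\widehat{\nabla q}(\omega)|\lesssim\eps$. Hence $|\langle f,g\rangle|\lesssim\eps$. In both cases $|\langle f,g\rangle|\lesssim\M+\delta^2$, and \eqref{eq:slope} follows from \eqref{eq:key} and \eqref{eq:identity}.

\smallskip
\noindent\emph{Step 4: Proof of \eqref{eq:main} for discrete solutions.}
Let $t_n=nh\le T$ and $W_n=W_2(\chi_{E_n},\chi_{E_{n-1}})$. For $\tau\in(0,h)$ let $\tilde E_\tau$ be De Giorgi's interpolant, that is, a minimizer in \eqref{eq:mm} with $\tau$ in place of $h$. Put $\tilde W_\tau=W_2(\chi_{\tilde E_\tau},\chi_{E_{n-1}})$. Comparing minimizers gives $\E(\tilde E_\tau)\le\E(E_{n-1})$ and $\tilde W_\tau\le W_n$. Moreover, by \cite[Theorem 3.1.4]{AGS} (see also \cite[\S4]{CL}),
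\begin{equation}\label{eq:DG}
\E(E_n)+\frac h2\int_{E_n}|\uu_n|^2+\frac12\int_0^h\Big(\frac{\tilde W_\tau}\tau\Big)^2d\tau\le\E(E_{n-1}).
\end{equation}
In particular, $\sum_nW_n^2\le2h\E(E_0)\le2h(1+\M(E_0,0))$. We will use repeatedly that the integrals of a Lipschitz function over $E_{n-1}$, $\tilde E_\tau$, and $E_n$ differ by $O(W_n)$.

Taylor's formula along the optimal map gives
\[
\int_{E_{n-1}}q(t_n)-\int_{E_n}q(t_n)=h\int_{E_n}\uu_n\cdot\vv(t_n)+O(W_n^2).
\]
We add this to \eqref{eq:DG}, complete the square, and use \eqref{eq:Lambda} for the set $E_{n-1}$. With $\cR_n=\cR(E_n,t_n)$ and $D_n=\int_{E_n}|\uu_n-\vv(t_n)|^2$, the result is
\[
\cR_n-\cR_{n-1}+\frac h2D_n\le\int_0^h\bigg[\Lambda(E_{n-1},t_{n-1}+\tau)-\frac12\Big(\frac{\tilde W_\tau}\tau\Big)^2\bigg]d\tau+C(W_n^2+h^2).
\]
By Lemma~\ref{lem:EL}, the set $\tilde E_\tau$ is balanced with a velocity of $L^2$ norm $\tilde W_\tau/\tau$. So by \eqref{eq:slope}, the integrand is at most $C(\M(\tilde E_\tau,t_{n-1}+\tau)+\delta^2+W_n)$. Furthermore, $\cR(\tilde E_\tau,t_{n-1}+\tau)\le\cR_{n-1}+C(W_n+h)$. By \eqref{eq:RM} we can fix $C_0$ such that $\cR+C_0\eps^2\ge\frac12\M$. Then $y_n:=\cR_n+C_0\eps^2$ satisfies
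\[
y_n+\frac h2D_n\le(1+Ch)\,y_{n-1}+C(h\delta^2+h^2+W_n^2).
\]
The discrete Gronwall lemma gives $y_n+h\sum_{j=1}^nD_j\lesssim\M(E_0,0)+\delta^2+h$. Since $\cR$ and $\vv$ are Lipschitz in time and the interval $(0,h)$ contributes $O(h)$, this is \eqref{eq:main}.

\smallskip
\noindent\emph{Step 5: Flat flows and classical solutions.}
Both terms on the left-hand side of \eqref{eq:main} are lower semicontinuous under the convergence in (b). This settles the case of flat flows. For a classical solution, the energy identity, \eqref{eq:Lambda}, and \eqref{eq:slope} give
\[
\frac d{dt}\cR(E(t),t)+\frac12\int_{E(t)}|\uu-\vv|^2=\Lambda(E(t),t)-\frac12\int_{E(t)}|\uu|^2\le C\big(\M(E(t),t)+\delta^2\big).
\]
We conclude by \eqref{eq:RM} and Gronwall's lemma.
\end{proof}

\begin{proof}[Proof of \eqref{eq:random}]
The boundary of $E_0$ lies in the grid, so $P(E_0)\le d/\lambda$. A cube can only be filled if it meets $\{q(0)>0\}$, so $\int_{E_0}q_-(0)\lesssim\lambda$. The expectation of $\chi_{E_0}$ differs from $s(0)$ by $O(\lambda)$. By independence,
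\[
\mathbb E\|\chi_{E_0}-\mathbb E\chi_{E_0}\|_K^2\le\lambda^{-d}\|\chi_Q\|_K^2,
\]
where $Q$ is one of the cubes. We use $|\hat\chi_Q|\le\lambda^d$ for $|\omega|\le1/\lambda$ and Parseval's identity for the other frequencies. Since $d\ge2$,
\[
\|\chi_Q\|_K^2\lesssim\lambda^{2d}+\frac{\lambda^{2d}}\eps\sum_{0<|\omega|\le1/\lambda}\frac1{|\omega|}+\frac\lambda\eps\lambda^d\lesssim\frac{\lambda^{d+1}}\eps .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:scale}]
We interpolate by mollification, as in \cite[\S5]{CL}. Since $\int s$ is constant in time and $\max s<1$, there is $c_0>0$ with $\int|\chi_E-s|\ge\int s(1-s)\ge c_0$ for all $E$ and $t$. For $0<\ell\le\eps$ we have $|\hat\rho(\ell\omega)|^2\lesssim(1+\ell|\omega|)^{-1}\le\frac\eps\ell\hat k(\eps\omega)$. Hence
\begin{align*}
c_0&\le\|\chi_E-\rho_\ell*\chi_E\|_{L^1}+\|\rho_\ell*(\chi_E-s)\|_{L^2}+\|\rho_\ell*s-s\|_{L^1}\\
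&\le\ell P(E)+C\sqrt{\eps\M/\ell}+C\eps .
\end{align*}
Let $\eps$ be small and let $N$ be a large constant. If $\M\le1/N$, we may take $\ell=N\eps\M$ and obtain
\begin{equation}\label{eq:lower}
P(E)\ge\frac{c_0}{2N\eps\,\M(E,t)} .
\end{equation}
Together with $\M\ge\sigma P(E)$ this gives $\M\gtrsim\sqrt{\sigma/\eps}$, a bound which is trivial if $\M>1/N$. For the solution, Theorem~\ref{thm} gives the upper bounds on $\M$ and on $P(E(t))\le\M/\sigma$. If $\sigma/\eps$ is small, \eqref{eq:lower} applies and gives the lower bound on the perimeter.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:drop}]
Let $\eta<\frac12$ be so small that $\|s_0^\eta-\chi_\Omega\|_{L^1}\le\theta^2/4$, and let $s$ solve \eqref{eq:PME} with $s(0)=s_0^\eta$. Then $s$ is smooth and $\eta\le s\le1-\eta$. Since \eqref{eq:PME} is a contraction in $L^1$ \cite{Vazquez} and $|s-\bar s|\le1$, we have $\|s(t)-\bar s(t)\|_{L^2}\le\theta/2$ for all $t$. Let $a=\int s_0^\eta$. From $\frac d{dt}\|s-a\|_{L^2}^2=-4\int s|\nabla s|^2$ and Poincar\'e's inequality we find $T$ such that $\|s(t)-a\|_{L^2}\le\theta/8$ for $t\ge T$. From now on, constants may depend on $\eta$ and $T$.

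We have $\mathbb E|E_0\triangle\Omega|\le\theta^2/4+C\lambda$, and $\mathbb E\M(E_0,0)\le C\gamma$ by \eqref{eq:random}. If $\gamma$ is small, Markov's inequality shows that with probability at least $1-\theta$ both $|E_0\triangle\Omega|\le\theta$ and $\M(E_0,0)\le\sqrt\gamma$. On this event, Theorem~\ref{thm} gives $\M(E(t),t)\le C\sqrt\gamma$ for $t\le T$. By \eqref{eq:norms}, $\|K\chi_{E(t)}-s(t)\|_{L^2}\le\theta/2$ for $t\le T$ if $\gamma$ is small.

For later times, observe that $\sigma P(E)+\|\chi_E-a\|_K^2=\E(E)-2a|E|+a^2$ does not increase along discrete or classical solutions. So for $t\ge T$ and small $\gamma$,
\[
\|K\chi_{E(t)}-a\|_{L^2}^2\le2\M(E(T),T)+2\|s(T)-a\|_{L^2}^2\le(\theta/4)^2 .
\]
The bound by $(\theta/4)^2$ passes to flat flows. Thus $\|K\chi_{E(t)}-s(t)\|_{L^2}\le\theta/2$ for all $t\ge0$.
\end{proof}

\section{An inequality for the pressure}\label{sec:pressure}

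The operator $\A=\Delta^{-1}\Div\Div$ is bounded for $\|\cdot\|_*$. It is a periodic singular integral, so by \cite{CZ,Stein} it satisfies
\begin{equation}\label{eq:CZ}
|\{|\A b|>t\}|\lesssim\frac{\|b\|_{L^1}}t,\qquad\int_{\T^d\setminus3Q}|\A b|\lesssim\|b\|_{L^1}
\end{equation}
for every bounded matrix field $b$ of mean zero which is supported in a small cube $Q$. Here $3Q$ is the concentric cube with three times the side. The point of the next lemma is that its right-hand side is quadratic in the small quantities $\sqrt m$ and $\|Z\|_*$.

\begin{lemma}\label{lem:pressure}
Let $q$ and $s$ be as in \eqref{eq:q}, at a fixed time. There is $c=c(d,T,q)>0$ with the following property. Let $E$ be measurable, $\Sigma$ a finite matrix-valued measure, $Z\in H^{1/2}(\T^d)$, and $p_0\in\R$. Suppose that $p=\A\Sigma+Z+p_0$ is an $L^1$ function which vanishes a.e.\ in $E^c$, and that
\[
m:=|\Sigma|(\T^d)+\|\chi_E-s\|_K^2\le c .
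\]
Then
\[
\Big|\int Z\Delta q\,dx\Big|\lesssim m+\sqrt m\,\|Z\|_* .
\]
\end{lemma}

\begin{proof}
It suffices to consider smooth $\Sigma$ and $Z$, to drop the assumption that $p$ vanishes in $E^c$, and to prove the inequality with the additional term $e:=\int_{E^c}|p|$ on the right. Indeed, mollifying $p$, $\Sigma$, and $Z$ increases neither $m$ nor $\|Z\|_*$, and $e\to0$ as the mollification is removed. We write $\mu=\|\Sigma\|_{L^1}$ and $w(\ell)=\min\{1,\ell/\eps\}$.

\smallskip
\noindent\emph{Step 1: Choice of cubes.}
Call a ball $B_\ell(y)$ with $\ell\le1$ \emph{heavy} if $\int_{B_\ell(y)}|\Sigma|\ge w(\ell)\ell^d$. Heavy balls have $\ell^{d+1}\le\mu$, so they are small. The function
\[
r(x):=\sup\big\{(\ell-|x-y|)_+:\ B_\ell(y)\text{ is heavy}\big\},\qquad\sup\emptyset:=0,
\]
is small and $1$-Lipschitz, and $B_\ell(x)$ is not heavy if $\ell>r(x)$. In particular $\Sigma=0$ on $\{r=0\}$.

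Partition $\{r>0\}$ into the maximal dyadic cubes $Q$ whose side satisfies $10\sqrt d\,\ell_Q\le\inf_Qr$. By maximality and the Lipschitz bound,
\begin{equation}\label{eq:whitney}
9\sqrt d\,\ell_Q\le r<23\sqrt d\,\ell_Q\qquad\text{on }3Q .
\end{equation}
Call $Q'$ a \emph{neighbor} of $Q$ if $3Q'$ meets $Q$. By \eqref{eq:whitney}, the two cubes then have comparable sides. So each cube has boundedly many neighbors, and is a neighbor of boundedly many cubes. With $\mu_Q=\int_Q|\Sigma|$ and $w_Q=w(\ell_Q)$, we claim that
\begin{equation}\label{eq:cubes}
\mu_Q\lesssim w_Q|Q|,\qquad\sum_Qw_Q|Q|\lesssim\mu .
\end{equation}
The first bound holds because a ball of radius $23\sqrt d\,\ell_Q$ centered in $Q$ is not heavy. For the second, Vitali's lemma provides disjoint heavy balls $B_i$ of radii $\ell_i$ such that every heavy ball of radius $\ell$ lies in some $5B_i$ with $\ell\le2\ell_i$. A point $x$ with $r(x)>0$ lies in a heavy ball of radius at least $r(x)/2$. Hence $w(r)\le4\sum_iw(\ell_i)\chi_{5B_i}$, and
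\[
\sum_Qw_Q|Q|\le\int w(r)\,dx\lesssim\sum_iw(\ell_i)\ell_i^d\le\mu .
\]

\smallskip
\noindent\emph{Step 2: Splitting the stress.}
Let $\vartheta_Q\ge0$ be a rescaled copy of a fixed bump function, supported in $Q$ and of integral one. Put
\[
\tilde\Sigma:=\sum_Q\vartheta_Q\int_Q\Sigma,\qquad b_Q:=\chi_Q(\Sigma-\tilde\Sigma).
\]
Then $\|\tilde\Sigma\|_{L^1}\le\mu$, each $b_Q$ has mean zero, and $\|b_Q\|_{L^1}\le2\mu_Q$. By \eqref{eq:cubes} the field $\tilde\Sigma$ is bounded, so $\Sigma-\tilde\Sigma=\sum_Qb_Q$ in $L^2$. Scaling gives $\|\vartheta_Q\|_*^2\lesssim(1+\eps/\ell_Q)/|Q|\lesssim1/(w_Q|Q|)$. For given $x$ and $y$, at most two cubes contribute to $\tilde\Sigma(x)-\tilde\Sigma(y)$. Therefore \eqref{eq:star} and \eqref{eq:cubes} imply
\[
\|\tilde\Sigma\|_*^2\lesssim\sum_Q\frac{\mu_Q^2}{w_Q|Q|}\lesssim\mu .
\]
Consequently $Y:=Z+\A\tilde\Sigma$ satisfies
\begin{equation}\label{eq:Y}
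\|Y\|_*\lesssim\|Z\|_*+\sqrt\mu,\qquad|Y+p_0|\le|p|+\sum_Q|\A b_Q|\quad\text{a.e.}
\end{equation}

\smallskip
\noindent\emph{Step 3: The estimate in the air.}
We show that
\begin{equation}\label{eq:air}
\int_{E^c}|Y+p_0|\lesssim e+\mu+\sqrt\mu\,\|Y\|_* .
\end{equation}
Let $\beta:=|p|+\sum_Q|\A b_Q|\chi_{\T^d\setminus3Q}$. By \eqref{eq:CZ}, $\int_{E^c}\beta\lesssim e+\mu$. By \eqref{eq:whitney}, the set $\{r=0\}$ meets none of the cubes $3Q$, so there $|Y+p_0|\le\beta$.

On a cube $Q$ we have $|Y+p_0|\le\beta+N_Q$, where $N_Q$ is the sum of $|\A b_{Q'}|$ over the neighbors $Q'$ of $Q$. This sum has boundedly many terms, so \eqref{eq:CZ} gives $|\{N_Q>t\}|\lesssim\mu_Q^*/t$. Here $\mu_Q^*$ is the sum of $\mu_{Q'}$ over the neighbors, and $\sum_Q\mu_Q^*\lesssim\mu$. Let $Y_Q$ be the mean of $Y$ over $Q$, and put $t_Q=|Y_Q+p_0|$. Then
\[
t_Q\le|Y-Y_Q|+\beta+N_Q\qquad\text{a.e.\ in }Q .
\]
Splitting $Q\setminus E$ according to whether or not $N_Q>t_Q/2$, we find
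\[
t_Q\,|Q\setminus E|\lesssim\mu_Q^*+\int_{Q\setminus E}\big(|Y-Y_Q|+\beta\big).
\]
The same bound then holds for $\int_{Q\setminus E}|Y+p_0|$.

It remains to sum the oscillations. Let $\|Y\|_{*,Q}^2$ denote the last expression in \eqref{eq:star} for $Y$, with all integrations restricted to $Q$. We have $\int_Q|Y-Y_Q|^2\le\int_QY^2$, and by Jensen's inequality also
\[
\int_Q|Y-Y_Q|^2\lesssim\ell_Q\int_Q\!\int_Q\frac{|Y(x)-Y(y)|^2}{|x-y|^{d+1}}\,dx\,dy .
\]
Thus $\int_Q|Y-Y_Q|^2\lesssim w_Q\|Y\|_{*,Q}^2$. By Cauchy-Schwarz and \eqref{eq:cubes},
\[
\sum_Q\int_Q|Y-Y_Q|\lesssim\sum_Q(w_Q|Q|)^{1/2}\|Y\|_{*,Q}\lesssim\sqrt\mu\,\|Y\|_* .
\]
This proves \eqref{eq:air}.

\smallskip
\noindent\emph{Step 4: Conclusion.}
Here we use that $\max s<1$. Let $f=\chi_E-s$. If $c$ is small, then $|E^c|=\int(1-s)-\int f\ge1-\max s-\sqrt m$ is bounded from below. So \eqref{eq:air} gives $|p_0|\lesssim e+\mu+\|Y\|_*$. The function $G:=\Delta q/(1-s)$ is Lipschitz, and
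\[
\Delta q=G\chi_{E^c}+Gf .
\]
Since $\int\Delta q=0$ and $\int(\A\tilde\Sigma)\Delta q=\int\tilde\Sigma:D^2q$, we arrive at
\[
\int Z\Delta q=\int_{E^c}(Y+p_0)G+\big\langle f,(Y+p_0)G\big\rangle-\int\tilde\Sigma:D^2q .
\]
The first term is controlled by \eqref{eq:air}. The second is $O\big(\sqrt m\,(\|Y\|_*+|p_0|)\big)$ by \eqref{eq:norms}, and the third is $O(\mu)$. In view of \eqref{eq:Y}, their sum is $O(e+m+\sqrt m\,\|Z\|_*)$.
\end{proof}

\end{document}
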